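\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{abcthm}{Theorem}
\renewcommand{\theabcthm}{\Alph{abcthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fo}{\mathbb{F}_p^{\mathrm{or}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title{The cohomology rings of finite-rank Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every Coxeter group $W$ of finite rank, we embed $H^*(W;\F_p)$ in a finite product of rings built from the spherical subgroups and from finite complexes determined by the Coxeter diagram. We give a formula for elements spanning the image. This determines cup products and Steenrod operations in all degrees. For $p=2$ the factors can be taken to be polynomial rings over the cohomology of finite aspherical complexes.
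\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. Building on work of Howlett \cite{Howlett}, Boyd \cite{Boyd} expressed $H_2(W;\Z)$ and $H_3(W;\Z)$ through the homology of small complexes derived from the Coxeter diagram. In this paper we attach to the diagram, for each prime $p$, a finite family of complexes of the same kind. Theorems \ref{A} and \ref{B} use them to describe the whole of $H^*(W;\F_p)$ as an algebra over the Steenrod algebra.

Two cases of this problem are well understood. When $W$ is right-angled, $H^*(W;\F_2)$ is the face ring of the nerve, by Davis and Januszkiewicz \cite{DJ}; see also \cite{Rusin}. When $W$ is finite, Lannes \cite{Lannes} identified $H^*(W;\F_2)$ with the limit of the cohomology of the elementary abelian subgroups, and there are detailed calculations for the classical families \cite{Nakaoka,GSS,Guerra}.

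For general $W$ there is the free resolution of De Concini and Salvetti \cite{DCS}, and a vanishing range at odd primes due to Akita \cite{Akita}. Quillen's theorem \cite{Quillen} gives the ring up to nilpotent elements and $p$-th powers. Henn, Lannes and Schwartz \cite{HLS} refine it in terms of the cohomology of centralisers, one of which is $W$ itself. To our knowledge the ring has not previously been described for a general Coxeter group.

Throughout, cohomology has coefficients in $\F_p$ unless others are shown, and $H^*_G$ denotes Borel cohomology. We write $\Sigma$ for the Davis complex and $U$ for the interior of the Tits cone. A \emph{finite parabolic subgroup} $P$ is a conjugate of a finite $W_T$ with $T\subseteq S$, and $V_P$ is the Euclidean space spanned by its roots. The Euler class of a representation $M$ is written $e(M)$. It has coefficients in the orientation module $\Fo$.

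\subsection{Cohomology at any prime}

\begin{defn}\label{def:colour}
A finite parabolic subgroup $P$ is \emph{$p$-essential} if $p$ divides the index of each of its proper parabolic subgroups. This includes $P=1$.

A \emph{colouring} is a pair $\lambda=(P,D)$, with $P$ a $p$-essential subgroup and $D\subset O(V_P)$ obtained as follows. Partition the irreducible components of $P$ into \emph{colours}, each of which is a single component or a set of components of the same type $\mathbf A_r$. In a colour of size $n$, identify the root systems with that of one component $Q$, so that $S_n$ permutes them. Then $D$ is the product over the colours of the following groups.
\begin{itemize}
\item For odd $p$, take the alternating subgroup of $S_n$.
\item For $p=2$, take $D_0\wr S_n$, where $D_0=\{\pm1\}$ if $-1\notin Q$ and $D_0=1$ if $-1\in Q$. In type $\mathbf D_{2m}$, $m\geq2$, we also allow $D_0$ to be generated by a diagram automorphism of order two, for any choice of simple roots.
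\end{itemize}
\end{defn}

There are finitely many colourings up to conjugacy. Products over colourings are taken over representatives.

\begin{defn}\label{def:complex}
Let $\lambda=(P,D)$ be a colouring, and put $G_\lambda=P\rtimes D\subset O(V_P)$.
\begin{itemize}
\item Let $N_\lambda$ and $\Gamma_\lambda$ be the preimages of $G_\lambda$ and $D$ under $N_W(P)\to O(V_P)$. Thus $N_\lambda=P\rtimes\Gamma_\lambda$.
\item Let $\Sigma_\lambda\subset\Sigma^P$ be the subcomplex of cells whose stabiliser in $\Gamma_\lambda$ has order prime to $p$. Let $U_\lambda\subset U^P$ be the open set of points with the same property.
\item Put $X_\lambda=\Sigma_\lambda/\Gamma_\lambda$ and $R_\lambda=H^*_{N_\lambda}(\Sigma_\lambda)=H^*_{N_\lambda}(U_\lambda)$.
\end{itemize}
\end{defn}

The space $X_\lambda$ is a finite complex whose cells can be listed from the diagram (Remark \ref{rem:cells}). Up to mod $p$ equivalence, $R_\lambda$ is the cohomology ring of a bundle over $X_\lambda$ with fibre $BP$ and structure group $D$. It equals $H^*(X_\lambda)\otimes H^*(P)$ when $D=1$. For odd $p$ it is $H^*_{\Gamma_\lambda}(\Sigma_\lambda;H^*(P))$, by Nakaoka's theorem on extended powers \cite{Nakaoka}, \cite[Section 2]{Leary}.

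In Section \ref{sec:gysin} we show that extending cocycles by zero turns a class $a\in H^*(X_\lambda)$ into a class $\tilde a\in H^*(\Gamma_\lambda)$. For $\theta\in H^*(G_\lambda;\Fo)$ we inflate $\tilde a$ and $\theta$ to $N_\lambda$ and define
\[
g_\lambda(a,\theta)=f_{\lambda!}(\tilde a\,\theta)\in H^{|a|+|\theta|+\rk P}(W).
\]
Here $f_{\lambda!}$ is the Gysin map of the immersion $f_\lambda\colon W\times_{N_\lambda}U^P\to U$.

\begin{abcthm}\label{A}
For every finite-rank Coxeter system $(W,S)$ and every prime $p$, restriction is an injective homomorphism of algebras over the Steenrod algebra
\[
H^*(W;\F_p)\longrightarrow\prod_\mu R_\mu .
\]
The classes $g_\lambda(a,\theta)$ span $H^*(W;\F_p)$. For $\lambda=(P,D)$ and $\mu=(P',D')$, the image of $g_\lambda(a,\theta)$ in $R_\mu$ is
\begin{equation}\label{eq:A}
\sum_w j_{w!}\big(w(\tilde a\,\theta)\cdot e(wV_P\cap V_{P'})\big).
\end{equation}
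The sum is over the finitely many double cosets $N_\mu wN_\lambda$ for which $wU^P$ meets $U_\mu$. The map $j_w$ is the immersion $N_\mu\times_{N_w}(wU^P\cap U_\mu)\to U_\mu$, where $N_w=N_\mu\cap wN_\lambda w^{-1}$.
\end{abcthm}

\subsection{Cohomology at the prime two}

For $p=2$ the bundles can be replaced by products, and the fibres by classifying spaces of elementary abelian groups. Choose a component $C_\mu$ of $U_\mu$, and let $Y_\mu$ be its stabiliser in $\Gamma_\mu$.

\begin{abcthm}\label{B}
Let $p=2$. Each $Y_\mu$ is a retract of $N_\mu$, and $X_\mu\simeq C_\mu/Y_\mu$ is a finite $K(Y_\mu,1)$. Restriction to the subgroups $E\times Y_\mu$ is an injective homomorphism of algebras over the Steenrod algebra
\[
H^*(W;\F_2)\longrightarrow\prod_{\mu=(P',D')}\ \prod_E H^*(E)\otimes H^*(X_\mu),
\]
where $E$ runs over the elementary abelian $2$-subgroups of $P'$ that commute with $D'$.

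The image is spanned by elements indexed by colourings $\lambda=(P,D)$ and classes $z\in H^*(Y_\lambda\times G_\lambda)$. With $z$ pulled back to $N_\lambda$, the $(\mu,E)$-component of such an element is
\begin{equation}\label{eq:B}
\sum_w (1\otimes i_{w!})\big(w(z)\cdot e(wV_P\cap V_{P'})\big).
\end{equation}
The sum is over the finitely many $Y_\mu$-orbits of cosets $wN_\lambda$ that are fixed by $E$ and satisfy $wU^P\cap C_\mu\neq\emptyset$. Writing $Y_w=Y_\mu\cap wN_\lambda w^{-1}$, the class in brackets lies in $H^*(E)\otimes H^*(Y_w)$, and $i_w$ is the immersion of aspherical manifolds $(wU^P\cap C_\mu)/Y_w\to C_\mu/Y_\mu$.
\end{abcthm}

Products in $H^*(W;\F_2)$ are therefore computed by multiplying polynomials with coefficients in the finite-dimensional rings $H^*(X_\mu)$. The Gysin terms in \eqref{eq:B} matter already in rank four. Example \ref{ex:hidden} uses one to show that $H^*(W;\F_2)$ need not be isomorphic as a ring to the sum of the higher limits of the rings $H^*(W_T;\F_2)$.

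\begin{rem}
Both theorems take as input the cohomology of the finite groups $G_\lambda$, which are products of wreath products of finite Coxeter groups. They describe $H^*(W)$ as a specified subring. We do not give generators and relations, and we do not treat integral coefficients.
\end{rem}

\subsection{Outline of proof}

We build an endomorphism $\Theta$ of $H^*(W)$ that factors through $\prod R_\mu$ and takes values in the span of the classes $g_\lambda(a,\theta)$. It is defined on every invariant subcomplex of $\Sigma$, so by Mayer--Vietoris its invertibility can be tested one Coxeter cell at a time. On a cell with stabiliser $P$, the classes that vanish on the boundary are the multiples of the Euler class, and we arrange for $\Theta$ to fix them. Building equivariant cohomology from Gysin maps of fixed sets goes back to Quillen \cite{Quillen} and Duflot \cite{Duflot}.

For Theorem \ref{B} we prove that $\Gamma_\lambda$ acts on $U^P$ with all stabilisers generated by reflections. The starting point is a theorem of Serre on centralisers of involutions \cite{Serre}. The groups $Y_\lambda$ are relatives of the non-reflection parts of normalisers studied by Brink and Howlett \cite{Brink,BH}.

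\subsection{Organisation of paper}

Section \ref{sec:cox} collects background, and Section \ref{sec:gysin} constructs the Gysin classes. Theorems \ref{A} and \ref{B} are proved in Sections \ref{sec:A} and \ref{sec:B}. Appendix \ref{sec:ex} contains examples.

\section{Coxeter groups}\label{sec:cox}

\subsection{The Davis complex and the Tits cone}

We refer to \cite{Davis} for this subsection. The group $W$ acts on $V=\mathbb R^S$, with roots of unit length, and acts properly on the convex open cone $U\subset V^*$. Call $J\subseteq S$ \emph{spherical} if $W_J$ is finite. The cosets $wW_J$ with $J$ spherical index both the cells of $\Sigma$ and the relatively open faces that partition $U$. The stabiliser of the cell, and of every point of the face, is $wW_Jw^{-1}$. A closed cell with stabiliser $R$ is equivariantly the unit disc of $V_R$.

Let $P$ be a finite parabolic subgroup. Then $U^P$ is the intersection of $U$ with the annihilator of $V_P$, and $P$ is its pointwise stabiliser. The cells of $\Sigma^P$ are the convex polytopes $c^P$, for cells $c$ with $P\subset\Stab(c)$, and $\dim c^P=\rk\Stab(c)-\rk P$. There are finitely many $N_W(P)$-orbits of these cells.

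Subcomplexes of $\Sigma^P$ correspond to open unions of faces of $U^P$. The standard equivariant map $\Sigma\to U$ restricts to a homotopy equivalence from each subcomplex to its open set. Indeed, it matches the cover by closed cells with the cover by open stars of faces, and all non-empty intersections in both covers are contractible. We pass between subcomplexes and open sets without further comment.

\subsection{Normalisers}

We use the following result of Deodhar \cite[Proposition 5.5]{Deodhar}. Suppose that $w$ maps the simple roots of a spherical subset $T$ onto those of $T'$. Then $w$ is a composite of \emph{moves} $T=T_0\to T_1\to\dots\to T'$ of the form $w_0(T_i\cup\{s\})w_0(T_i)$, where $T_i\cup\{s\}$ is spherical and $w_0$ denotes a longest element. A move acts on the simple roots of $T_i$ as a composite of two opposition involutions $-w_0$.

\begin{rem}\label{rem:cells}
The $\Gamma_\lambda$-orbits of cells of $\Sigma_\lambda$ correspond to pairs consisting of a spherical $J$ and a $W_J$-orbit of cosets $wN_\lambda$ such that $wPw^{-1}\subset W_J$ and $w\Gamma_\lambda w^{-1}\cap W_J$ has order prime to $p$. Such a coset is determined by the embedding $w\colon V_P\to V_{W_J}$ modulo $G_\lambda$, and the moves decide which embeddings occur. So $X_\lambda$ is found by a finite calculation in the spherical subgroups.
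\end{rem}

For an irreducible finite parabolic subgroup $Q$, let $\widehat Q\subset O(V_Q)$ be the full automorphism group of the root system in type $\mathbf D_{2m}$, and $\langle Q,-1\rangle$ otherwise. For general $P$, let $\widehat P$ be the group of automorphisms of the root system that preserve each component $Q$ not of type $\mathbf A$ and act on it through $\widehat Q$. It is a product of groups $\widehat Q\wr S_n$, one for each type $\mathbf A_r$, and groups $\widehat Q$, one for each remaining component.

\begin{lem}\label{lem:norm}
The image of $N_W(P)$ in $O(V_P)$ lies in $\widehat P$.
\end{lem}

\begin{proof}
We may take $P=W_T$ and consider an element $w$ that permutes the simple roots of $T$. Let $T'$ be a component not of type $\mathbf A$, and write $w$ as a composite of moves starting at $T'$.

A move for which $s$ commutes with $T_i$ fixes the simple roots of $T_i$. For any other move, $T_i\cup\{s\}$ is connected. Its diagram then has exactly one branch vertex or labelled edge. This lies in $T_i$ and is preserved by both opposition involutions. Hence $wT'$ meets $T'$, and so equals $T'$.

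If $T'$ has an even label, all these opposition involutions are trivial, so $w$ is the identity on the span of $T'$. In every other case $\widehat{W_{T'}}$ is the full automorphism group of the root system.
\end{proof}

\subsection{Finite Coxeter groups}

For $p=2$ we need the following part of Lannes's theorem.

\begin{thm}[{\cite[Th\'eor\`eme 6.1]{Lannes}}]\label{thm:lannes}
The mod $2$ cohomology of a finite Coxeter group is detected on its elementary abelian $2$-subgroups.
\end{thm}

For any $p$, put $e_P=e(V_P)$ and
\[
I(P)=H^*(P;\Fo)\cdot e_P\subset H^*(P).
\]
By the Gysin sequence, $I(P)$ is the kernel of the map from $H^*(P)$ to the equivariant cohomology of the unit sphere of $V_P$. By the K\"unneth theorem, $I(P)$ is the tensor product of the $I(Q)$ over the components $Q$ of $P$.

The proper parabolic subgroups of $P$ are the stabilisers of non-zero vectors of $V_P$, so $e_P$ vanishes on each of them. By transfer, $I(P)=0$ unless $P$ is $p$-essential. It also follows that $P$ is $p$-essential exactly when a Sylow $p$-subgroup fixes no non-zero vector of $V_P$. This holds exactly when every component is $p$-essential.

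\section{Gysin classes}\label{sec:gysin}

\subsection{Extension by zero}

Fix a colouring $\lambda=(P,D)$ and a $\Gamma_\lambda$-invariant subcomplex $Z\subset\Sigma^P$. An invariant cellular cocycle on $Z$ defines a class in $H^*_{\Gamma_\lambda}(Z)$. The isotropy spectral sequence \cite[VII.7]{Brown} of $Z\cap\Sigma_\lambda$ is concentrated in its bottom row. Hence the invariant cellular cochains compute $H^*_{\Gamma_\lambda}(Z\cap\Sigma_\lambda)$, and this is also the cohomology of the quotient.

\begin{lem}\label{lem:zero}
Extension by zero is a cochain map
\[
C^*(Z\cap\Sigma_\lambda)^{\Gamma_\lambda}\longrightarrow C^*(Z)^{\Gamma_\lambda},
\]
and it commutes with restriction to invariant subcomplexes of $Z$.
\end{lem}

\begin{proof}
Let $a$ be an invariant cochain extended by zero. We must show that $\delta a$ vanishes on each cell $c$ outside $\Sigma_\lambda$. Such a cell is stabilised by an element of order $p$. This element preserves the orientation of $c$ modulo $p$, and it permutes freely the facets of $c$ that lie in $\Sigma_\lambda$. Each orbit of facets contributes $p$ equal terms to $\delta a(c)$. The last assertion is clear.
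\end{proof}

We write $a\mapsto\tilde a$ for the induced map $H^*_{\Gamma_\lambda}(Z\cap\Sigma_\lambda)\to H^*_{\Gamma_\lambda}(Z)$. For $Z=\Sigma^P$ it is a map $H^*(X_\lambda)\to H^*(\Gamma_\lambda)$.

\subsection{The restriction formula}

A proper equivariant immersion has a Gysin map. One multiplies on the right by the Thom class of the normal bundle, and then sums over the sheets. This map satisfies the projection formula. It also commutes with restriction to open subsets of the target and with Mayer--Vietoris connecting maps.

For proper actions of subgroups of $W$, these facts reduce to the non-equivariant ones. Choose a torsion-free normal subgroup $W_0$ of finite index, and a highly connected closed manifold on which $W/W_0$ acts freely. Taking the product with this manifold and dividing by the diagonal action approximates each Borel construction by a manifold.

The immersion $f_\lambda$ is proper, because each point of $U$ has a neighbourhood that meets only finitely many of the sheets $wU^P$, $w\in W/N_\lambda$. Its normal representation is $V_P^*\cong V_P$. So the classes $g_\lambda(a,\theta)$ are defined.

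\begin{prop}\label{prop:res}
The image of $g_\lambda(a,\theta)$ in $R_\mu$ is given by \eqref{eq:A}.
\end{prop}

\begin{proof}
This is an instance of Quillen's clean intersection formula \cite[Proposition 3.3]{QuillenCob}. After restriction to $U_\mu$, the sum over the sheets splits into $N_\mu$-orbits of cosets $wN_\lambda$, with stabilisers $N_w$. Only the sheets that meet $U_\mu$ contribute. They form finitely many orbits, since $N_\mu$ has finitely many orbits of faces in $U_\mu$.

The Thom class of $wU^P$ is pulled back along the linear map $U\to(wV_P)^*$. On $U_\mu$ this map is a submersion to the annihilator of $wV_P\cap V_{P'}$. The Thom class therefore restricts to $e(wV_P\cap V_{P'})$ times the Thom class of $wU^P\cap U_\mu$ in $U_\mu$.
\end{proof}

\section{Calculation of $H^*(W;\F_p)$}\label{sec:A}

\subsection{Type $\mathbf D_{2m}$}

Outside type $\mathbf D_{2m}$, the group $\widehat Q$ acts trivially on $H^*(Q)$. Type $\mathbf D_{2m}$ is $p$-essential only for $p=2$, since its parabolic subgroup of type $\mathbf A_{2m-1}$ has index a power of two. In this subsection let $p=2$, and let $n\geq4$ be even. Put $Q=W(\mathbf D_n)\subset G=W(\mathbf B_n)$. Let $\iota\in G$ change the sign of the first coordinate, and put $A=C_Q(\iota)$. Then
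\[
C_G(\iota)=W(\mathbf B_1)\times W(\mathbf B_{n-1})=\langle\iota\rangle\times A,\qquad A\cong W(\mathbf B_{n-1}).
\]
The next lemma is close to Guerra's description of $H^*(Q)$ in \cite{Guerra}. We give a direct proof.

\begin{lem}\label{lem:D}
Let $\theta\in H^*(Q)$ be fixed by $\iota$. Then $\theta$ extends to $G$. If also $\theta|_A=0$, then $\theta\in(1+\iota)H^*(Q)$.
\end{lem}

\begin{proof}
Let $\omega\in H^1(G)$ have kernel $Q$. We use the Gysin sequence
\[
H^*(G)\xrightarrow{\ \res\ }H^*(Q)\xrightarrow{\ \tr\ }H^*(G)\xrightarrow{\ \omega\ }H^{*+1}(G).
\]
The class $\tr\theta$ restricts to $\theta+\iota\theta=0$ on $Q$. It is killed by $\omega$, so it also vanishes on each elementary abelian subgroup not contained in $Q$. Theorem \ref{thm:lannes} gives $\tr\theta=0$. Hence $\theta=\res\theta'$ for some $\theta'\in H^*(G)$.

For the second assertion we need two facts. The first is that a class on $C_G(\iota)$ extends to $G$ exactly when its restriction to
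\[
K=W(\mathbf B_1)\times W(\mathbf B_1)\times W(\mathbf B_{n-2})
\]
is invariant under exchanging the first two factors. To see this, put $\mathcal H_k=H_*(W(\mathbf B_k))$. The ring $\bigoplus_k\mathcal H_k$ is polynomial, on generators that are homogeneous in $k$ and include a basis of $\mathcal H_1$ \cite[I, Theorem 4.1]{CLM}. By exactness of the Koszul complex, the kernel of $\mathcal H_1\otimes\mathcal H_{n-1}\to\mathcal H_n$ is spanned by the elements $a\otimes bc+b\otimes ac$ with $a,b\in\mathcal H_1$. The first fact is the dual statement.

The second fact is that an elementary abelian subgroup $E\not\subset Q$ preserves a coordinate line, and so is conjugate into $C_G(\iota)$. Suppose instead that every $E$-orbit of coordinate lines has even size, and let $g\in E$. On a given orbit, $g$ either acts on all the lines by the same sign, or exchanges the lines in pairs. As $g^2=1$, the number of sign changes is even in both cases. So $g\in Q$, a contradiction.

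Now let $\theta|_A=0$. Since $H^*(C_G(\iota))=H^*(A)[\omega]$, the restriction of $\theta'$ to $C_G(\iota)$ has the form $\omega y$. On $K$ the class $\omega$ is invariant under the exchange and is not a zero divisor. By the first fact, $y$ extends to some $y'\in H^*(G)$. By the second fact, $\omega(\theta'+\omega y')$ vanishes on all elementary abelian subgroups, and so is zero. Hence $\theta'+\omega y'=\tr z$ for some $z$, and $\theta=z+\iota z$.
\end{proof}

\begin{lem}\label{lem:Dbasis}
There is a homogeneous basis $(u_\tau)$ of $I(Q)$ with dual cycles $\varphi_\tau$ in $BQ$, such that $\iota$ permutes the pairs $(u_\tau,\varphi_\tau)$. If $\iota$ fixes $\tau$, then $\varphi_\tau$ lies in $BA$, and $u_\tau=(\theta_\tau e_Q)|_Q$ for some $\theta_\tau\in H^*(G)$.
\end{lem}

\begin{proof}
Every maximal elementary abelian subgroup of $Q$ or of $A$ contains $-1$, so $e_Q$ is non-zero on it. By Theorem \ref{thm:lannes}, $e_Q$ is not a zero divisor in $H^*(Q)$ or in $H^*(A)$. An invariant element of $I(Q)$ is therefore $\theta e_Q$ with $\theta$ invariant. By Lemma \ref{lem:D}, $\theta$ extends to $G$, and if $\theta e_Q$ vanishes on $A$ then it lies in $(1+\iota)I(Q)$.

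In each degree, write $I(Q)=F\oplus F'$ with $F$ a trivial and $F'$ a free $\langle\iota\rangle$-module. Since $F\cap(1+\iota)I(Q)=0$, the space $F$ injects into $H^*(A)$. Choose a basis of $F$ and dual cycles in $BA$. They define an equivariant projection $I(Q)\to F$, whose kernel is isomorphic to $F'$. Complete the basis by a freely permuted basis of this kernel. Choose a dual cycle for one member of each free orbit, and apply $\iota$ to obtain the other.
\end{proof}

\subsection{A formula for the identity of $I(P)$}

We model $BP$ as the product of the bar constructions of the components of $P$. For $p=2$ and a colouring $\lambda$, put $A_\lambda=\prod_Q C_Q(D_0)\subset P$. The product is over the components $Q$, and $D_0$ is the group attached to the colour of $Q$.

\begin{prop}\label{prop:id}
Let $P$ be $p$-essential. There are colourings $\lambda_i=(P,D_i)$, classes $\theta_i\in H^{d_i-\rk P}(G_{\lambda_i};\Fo)$ and $D_i$-invariant cellular $d_i$-cycles $\varphi_i$ in $BP$, with finitely many $i$ for each value of $d_i$, such that
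\begin{equation}\label{eq:id}
u=\sum_i\ \sum_{w\in N_W(P)/N_{\lambda_i}}\langle u,w\varphi_i\rangle\; w(\theta_ie_P)|_P\qquad\text{for all }u\in I(P).
\end{equation}
For $p=2$, the cycle $\varphi_i$ lies in $BA_{\lambda_i}$.
\end{prop}

\begin{proof}
For each component $Q$ we construct a $\widehat Q$-set of \emph{labels} $\tau$, with classes $u_\tau=(\theta_\tau e_Q)|_Q$ and cycles $\varphi_\tau$. The operators $\pi_\tau=\langle-,\varphi_\tau\rangle u_\tau$ will be permuted by $\widehat Q$ as the labels are, and will sum to the identity on $I(Q)$.

Outside type $\mathbf D_{2m}$, take any homogeneous basis of $I(Q)$ and dual cycles, with the trivial action on labels. In type $\mathbf D_{2m}$, take the $G$-set of Lemma \ref{lem:Dbasis} and induce it to $\widehat Q$. The operators then sum to $[\widehat Q:G]$ times the identity, and this index is $1$ or $3$.

For $p=2$, the stabiliser of each label is $Q\rtimes D_0$ for a group $D_0$ allowed in Definition \ref{def:colour}. The class $\theta_\tau$ is defined on this stabiliser, and $\varphi_\tau$ lies in $BC_Q(D_0)$. This follows from Lemma \ref{lem:Dbasis} in type $\mathbf D_{2m}$. In the other types it holds because $Q\rtimes D_0=Q\times D_0$.

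Identify the components of each type $\mathbf A_r$ with one another, and use the same labels for them. Let $\xi$ assign a label to every component of $P$, and let $\pi_\xi$ be the tensor product of the corresponding operators. The operators have degree zero, so $\widehat P$ permutes the $\pi_\xi$ without signs. Their sum is the identity on $I(P)$.

Each $\xi$ defines a colouring $\lambda=(P,D)$. Components of the same type $\mathbf A_r$ share a colour when they have the same label, and for $p=2$ the groups $D_0$ are those just described. The stabiliser of $\xi$ in $\widehat P$ equals $G_\lambda$ for $p=2$. For odd $p$ it contains $G_\lambda$ with index a power of two.

The tensor product $\varphi_\xi$ of the cycles $\varphi_\tau$ is $D$-invariant; for odd $p$ no signs occur, because $D$ consists of even permutations of each colour. In the same way, the tensor product of cocycles representing the $\theta_\tau$ is invariant under the permutations in $D$. It defines a class $\theta_\xi\in H^*(G_\lambda;\Fo)$, and
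\[
\pi_\xi=\pm\langle-,\varphi_\xi\rangle\,(\theta_\xi e_P)|_P .
\]
The sum of the operators in the orbit of $\xi$ is a non-zero scalar times $\sum_{g\in\widehat P/G_\lambda}g\pi_\xi$. Absorb the sign and the scalar into $\varphi_\xi$.

Finally, $N_W(P)$ acts on $\widehat P/G_\lambda$ by Lemma \ref{lem:norm}, and the stabiliser of $gG_\lambda$ is $N_{g\lambda}$. Taking one triple $(g\lambda,g\theta_\xi,g\varphi_\xi)$ for each orbit gives \eqref{eq:id}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{sec:proofA}

Apply Proposition \ref{prop:id} to one $P$ in each conjugacy class of $p$-essential subgroups. Let $i$ run over all the resulting triples, and abbreviate the objects attached to $\lambda_i$ as $P_i$, $N_i$, $\Gamma_i$, $\Sigma_i$ and $f_i$.

Let $\A$ be a family of spherical subsets that is closed under taking subsets. Let $\Sigma_\A$ be the union of the cells whose type lies in $\A$, and put $Z_i=\Sigma_\A\cap\Sigma_i$. Since $P_i$ acts trivially on $Z_i$, we can define
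\[
\beta_i\colon H^n_W(\Sigma_\A)\longrightarrow H^n_{N_i}(Z_i)=H^n_{\Gamma_i}(Z_i\times BP_i)\longrightarrow H^{n-d_i}_{\Gamma_i}(Z_i).
\]
The first map is restriction. The second is induced by the equivariant cochain map $x\otimes y\mapsto\langle y,\varphi_i\rangle x$. In the other direction, Lemma \ref{lem:zero} gives
\[
\alpha_i\colon H^{n-d_i}_{\Gamma_i}(Z_i)\longrightarrow H^n_W(\Sigma_\A),\qquad\alpha_i(a)=f_{i!}(\tilde a\,\theta_i).
\]
Put $\Theta=\sum_i\alpha_i\beta_i$. This sum is finite in each degree. All products and evaluations are taken on the right, so every constituent of $\Theta$ commutes with Mayer--Vietoris connecting maps, as well as with restriction to subfamilies.

\begin{prop}\label{prop:theta}
For every $\A$, the map $\Theta$ is an automorphism of $H^*_W(\Sigma_\A)$.
\end{prop}

\begin{proof}
We use induction on $|\A|$, starting from the empty family. If $\A$ has more than one maximal element, then it is the union of two smaller families, and the five lemma applies.

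Otherwise $\A$ consists of all subsets of some $J$, and $\Sigma_\A$ is the disjoint union of the closed cells of type $J$. Let $c$ be one of them and put $R=\Stab(c)$. If $R$ is $p$-essential, choose $c$ so that $R$ is the chosen member of its conjugacy class. For $\A'=\A\setminus\{J\}$ we have
\[
H^*_W(\Sigma_\A)=H^*(R),\qquad H^*_W(\Sigma_{\A'})=H^*_R(\partial c),
\]
and the kernel of restriction is $I(R)$. By induction, $\ker\Theta\subset I(R)$. Since each $H^n(R)$ is finite-dimensional, it suffices to show that $\Theta u=u$ for all $u\in I(R)$. We may assume that $R$ is $p$-essential.

Suppose first that $\rk P_i<|J|$. We claim that restriction from $Z_i$ to $Z_i\cap\Sigma_{\A'}$ is injective on $H^*_{\Gamma_i}$. The complex $Z_i$ is the disjoint union of the pieces $c'\cap\Sigma_i$, where $c'$ is a closed cell of type $J$ stabilised by $P_i$. If $(c')^{P_i}$ is not a cell of $\Sigma_i$, the piece already lies in $\Sigma_{\A'}$. Otherwise the piece is a disc of positive dimension whose stabiliser has order prime to $p$. Its equivariant cohomology is then $\F_p$ in degree zero, and injects into that of its boundary. This proves the claim. As $u$ vanishes on $\Sigma_{\A'}$, we obtain $\beta_i(u)=0$.

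If $\rk P_i\geq|J|$, then $Z_i$ is empty unless $P_i=R$. In that case $Z_i=\Sigma_\A\cap\Sigma^R$ is the set of centres of the cells $w^{-1}c$ with $w\in N_W(R)$. The value of $\beta_i(u)$ at the centre of $w^{-1}c$ is $\langle u,w\varphi_i\rangle$. The sheets of $f_i$ that meet $c$ are indexed by $N_W(R)/N_i$. Each is $R$-invariant, and its Thom class restricts to the Euler class. Therefore
\[
\Theta u=\sum_{i:\,P_i=R}\ \sum_{w\in N_W(R)/N_i}\langle u,w\varphi_i\rangle\;w(\theta_ie_R)|_R=u
\]
by \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\A$ consist of all spherical subsets, so that $\Theta$ is an automorphism of $H^*(W)$. Each $\beta_i$ factors through $R_{\lambda_i}$, so the restriction map is injective. It is induced by maps of spaces, and therefore respects products and Steenrod operations. Each $\alpha_i$ takes its values among the classes $g_\lambda(a,\theta)$, so these classes span. The formula is Proposition \ref{prop:res}.
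\end{proof}

\section{Calculation of $H^*(W;\F_2)$}\label{sec:B}

In this section $p=2$.

\subsection{Reflections on fixed spaces}

Let $R$ be a finite reflection group of a Euclidean space. Recall that the pointwise stabiliser in $R$ of any subset is generated by reflections. We count the trivial group as a reflection group. The following lemma is due to Serre \cite{Serre}, who argues case by case. We include a uniform proof.

\begin{lem}\label{lem:serre}
The centraliser of an involution $\sigma\in R$ acts on the fixed space $L$ of $\sigma$ as a reflection group.
\end{lem}

\begin{proof}
We use induction on $|R|$, and may assume that $R$ fixes no non-zero vector. Let $H\subset O(L)$ be the image of $C_R(\sigma)$, and let $H'$ be the subgroup generated by the reflections in $H$. For $0\neq x\in L$, the stabiliser $H_x$ is the image of $C_{R_x}(\sigma)$. So $H_x\subset H'$ by induction.

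Suppose that $H'\neq1$. The stabiliser in $H$ of a chamber of $H'$ fixes the sum of the inward unit normals of that chamber. This sum is non-zero, so the stabiliser lies in $H'$. Since $H'$ is transitive on its chambers, $H=H'$.

Suppose that $H'=1$. Then $L$ contains no root, so $L^\perp$ contains a vector that lies on no mirror of $R$. As $\sigma$ negates this vector, it is the longest element for some choice of simple roots. Thus $C_R(\sigma)$ is the fixed group of the opposition involution. By \cite[1.32]{Steinberg}, this group is generated by the longest elements $w_0(I)$ of the orbits $I$ of that involution on the simple roots. The span of $I$ is $\sigma$-invariant and meets $L$ in dimension $|I|-1\leq1$. So $w_0(I)$ acts on $L$ trivially or as a reflection, and again $H=H'$.
\end{proof}

Call a subspace $M$ a \emph{$2$-subspace} for $R$ if $M^\perp$ is the fixed space of a $2$-subgroup of $R$.

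\begin{lem}\label{lem:frames}
Let $M_1,\dots,M_r$ be mutually orthogonal $2$-subspaces. The subgroup of $R$ that stabilises each of them acts on $(M_1\oplus\dots\oplus M_r)^\perp$ as a reflection group.
\end{lem}

\begin{proof}
First let $r=1$, and use induction on the dimension of $M=M_1$. The case $M=0$ is clear. Otherwise let $P$ be the pointwise stabiliser of $M^\perp$. Its roots span $M$, and each of its Sylow $2$-subgroups has fixed space $M^\perp$. Let $\sigma$ be a longest element of $P$. Since $P$ is transitive on its simple systems,
\[
\Stab(M)=P\cdot\big(\Stab(M)\cap C_R(\sigma)\big).
\]
Let $L\supset M^\perp$ be the fixed space of $\sigma$, and let $H\subset O(L)$ be the reflection group given by Lemma \ref{lem:serre}. By the displayed equation, $\Stab(M)$ and $\Stab_H(M\cap L)$ have the same image in $O(M^\perp)$.

The order of $C_P(\sigma)$ is the product of the even degrees of $P$ \cite[Theorem 4.2]{Springer}, so its index in $P$ is odd. It therefore contains a Sylow $2$-subgroup of $P$. This shows that $M\cap L$ is a $2$-subspace for $H$. It is smaller than $M$, so the inductive hypothesis applies.

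For $r>1$, the image of $\Stab(M_1)$ in $O(M_1^\perp)$ is a reflection group by the case just proved. The $2$-groups that define $M_2,\dots,M_r$ fix $M_1$ pointwise. So $M_2,\dots,M_r$ are $2$-subspaces for this image, and we conclude by induction on $r$.
\end{proof}

\begin{prop}\label{prop:Y}
For each colouring $\lambda=(P,D)$, the set $C_\lambda$ is convex, $Y_\lambda$ acts freely on it, and $U_\lambda=\Gamma_\lambda\times_{Y_\lambda}C_\lambda$. There is a retraction $\Gamma_\lambda\to Y_\lambda$, and $a\mapsto\tilde a$ is inflation along it.
\end{prop}

\begin{proof}
Decompose $V_P$ orthogonally into subspaces $M_i$ as follows. For a colour not of type $\mathbf D_{2m}$, take the span of its roots. For a component of type $\mathbf D_{2m}$, choose standard coordinates $\epsilon_1,\dots,\epsilon_{2m}$ in which $D_0$ is $1$ or $\langle\iota\rangle$. If $D_0=1$, take the $2m$ lines spanned by the roots $\epsilon_{2k-1}\pm\epsilon_{2k}$. If $D_0=\langle\iota\rangle$, take the $m$ planes $\langle\epsilon_{2k-1},\epsilon_{2k}\rangle$. All of these are $D$-invariant $2$-subspaces for $P$.

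An element of $W$ that stabilises every $M_i$ normalises $P$, and we claim that it lies in $N_\lambda$. On the colours not of type $\mathbf D_{2m}$ this follows from Lemma \ref{lem:norm}. In type $\mathbf D_{2m}$, an isometry that preserves the $2m$ lines is a product of reflections in roots. An automorphism of the root system that preserves the $m$ planes is a signed permutation. This proves the claim.

Let $x\in U^P$ have stabiliser $R$. By the claim, $\Gamma_\lambda\cap R$ has the same image on $U^P$ as the joint stabiliser of the $M_i$ in $R$. Now $V^*$ is the sum of $V_R$ and a trivial representation of $R$, and $\Gamma_\lambda$ acts faithfully on $U^P$. By Lemma \ref{lem:frames}, every point stabiliser for the action of $\Gamma_\lambda$ on $U^P$ is generated by reflections.

Let $\Gamma'$ be the normal subgroup generated by these reflections. Then $U_\lambda$ is the complement of their mirrors, so its components are convex. As for any proper reflection group of a simply connected manifold, $\Gamma'$ permutes the components simply transitively \cite[Section 10.1]{Davis}. Thus $\Gamma_\lambda=\Gamma'\rtimes Y_\lambda$, and $Y_\lambda$ acts freely on $C_\lambda$.

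It follows that $\Sigma_\lambda/\Gamma'$ is a contractible free $Y_\lambda$-complex. Define $C_*(\Sigma^P)\to C_*(\Sigma_\lambda/\Gamma')$ by sending each cell of $\Sigma_\lambda$ to its orbit and every other cell to zero. All cell stabilisers lie in $\Gamma'$, so the proof of Lemma \ref{lem:zero} shows that this is a chain map. It preserves augmentations and is equivariant along $\Gamma_\lambda\to Y_\lambda$, so it induces inflation. Its dual is extension by zero.
\end{proof}

\subsection{Passing to direct products}

Fix a colouring $\lambda$. Write $Y=Y_\lambda$ and $A=A_\lambda=\prod_{k\in K}A_k$, where $K$ indexes the components. Each $A_k$ is a finite Coxeter group, and $Y$ acts on $A$ by permuting the identified factors within each colour.

For a partition $\kappa$ of $K$ that refines the colours, let $Y_\kappa\subset Y$ be the subgroup preserving every block. Call $E\subset A$ \emph{$\kappa$-diagonal} if $E=\prod_{b\in\kappa}E_b$, where $E_b$ is an elementary abelian subgroup of the diagonal of $\prod_{k\in b}A_k$.

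\begin{lem}\label{lem:detect}
The cohomology of $A\rtimes Y$ is detected on the subgroups $E\times Y_\kappa$ with $E$ $\kappa$-diagonal.
\end{lem}

\begin{proof}
The Lyndon--Hochschild--Serre spectral sequences of the direct products have no differentials. So it suffices to prove injectivity on the $E_2$ page, that is, of
\[
H^*(Y;H^*(A))\longrightarrow\prod_{\kappa,E}H^*(Y_\kappa)\otimes H^*(E).
\]

Let $\Omega_k$ be the set of pairs $(E,m)$, where $E\subset A_k$ is elementary abelian and $m$ is a monomial in a fixed basis of $H^1(E)$. By Theorem \ref{thm:lannes}, $H^*(A_k)$ embeds in the graded vector space $\F_2[\Omega_k]$. Choose a linear retraction, making the same choices throughout each colour. Taking tensor products exhibits $H^*(A)$ as a $Y$-equivariant summand of the permutation module $\F_2[\Omega]$, where $\Omega=\prod_k\Omega_k$.

Let $v\in H^*(Y;H^*(A))\subset H^*(Y;\F_2[\Omega])$ be non-zero and homogeneous. Among the partitions $\kappa$ with $v|_{Y_\kappa}\neq0$, choose one with the most blocks. The stabiliser in $Y_\kappa$ of $\eta\in\Omega$ is $Y_{\kappa'}$, where $\kappa'$ subdivides $\kappa$ according to the values of $\eta$. By Shapiro's lemma, the component of $v|_{Y_\kappa}$ on the orbit of $\eta$ is determined by the $\eta$-coordinate $v_\eta$ of $v|_{Y_{\kappa'}}$. By the choice of $\kappa$, this vanishes unless $\kappa'=\kappa$. Therefore
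\[
v|_{Y_\kappa}=\sum v_\eta\otimes\eta,
\]
where the sum is over the $\eta=(E_b,m_b)_{b\in\kappa}$ that are constant on blocks.

Choose a non-zero term and put $E=\prod_b E_b$. The image of $v$ in $H^*(Y_\kappa)\otimes H^*(E)$ is $\sum v_\eta\otimes\prod_b m_b^{|b|}$, summed over the $\eta$ that involve these same subgroups $E_b$. Distinct $\eta$ give distinct monomials, so the image is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
The assertions about $Y_\mu$ and $X_\mu$ follow from Proposition \ref{prop:Y}.

Let $0\neq u\in H^*(W)$. By Proposition \ref{prop:theta}, some $\beta_i(u)$ is non-zero. Put $\lambda=\lambda_i$. We have $R_\lambda=H^*(P\rtimes Y_\lambda)$, and $\varphi_i$ lies in $BA_\lambda$. So $u$ is non-zero on $A_\lambda\rtimes Y_\lambda$, and by Lemma \ref{lem:detect} it is non-zero on some $E\times Y_\kappa$.

Let $\mu=(P,D')$ be obtained from $\lambda$ by taking the blocks of $\kappa$ as colours. Then $E$ commutes with $D'$, and hence with $\Gamma_\mu$. We have $Y_\kappa=Y_\lambda\cap\Gamma_\mu$ and $U_\lambda\subset U_\mu$, so $Y_\kappa$ preserves the component of $U_\mu$ that contains $C_\lambda$. Thus $E\times Y_\kappa$ is conjugate under $\Gamma_\mu$ into $E\times Y_\mu$. This proves injectivity.

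By Theorem \ref{A} and Proposition \ref{prop:Y}, the classes $f_{\lambda!}(z)$ with $z\in H^*(Y_\lambda\times G_\lambda)$ span $H^*(W)$. Restrict such a class to the action of $E\times Y_\mu$ on $C_\mu$. As in Proposition \ref{prop:res}, we obtain one term for each orbit of sheets that meet $C_\mu$. Let $H\subset E\times Y_\mu$ be the stabiliser of the coset $wN_\lambda$. If $E\subset H$, then $H=E\times Y_w$, and the term is the one displayed in \eqref{eq:B}.

If $E\not\subset H$, choose $0\neq\chi\in H^1(E)$ vanishing on $E\cap H$. The restriction of $\chi$ to $H$ is inflated from $H/(E\cap H)$. This group embeds in $Y_\mu$, so it has finite cohomological dimension, and $\chi|_H$ is nilpotent. By the projection formula, a power of $\chi$ kills the term. Since $\chi$ is not a zero divisor in $H^*(E)\otimes H^*(X_\mu)$, the term is zero.
\end{proof}

\appendix

\section{Examples}\label{sec:ex}

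We keep $p=2$. By the proof of Proposition \ref{prop:Y}, $\Sigma_\lambda$ consists of the cells with trivial stabiliser in $\Gamma_\lambda$.

\begin{exam}
Let $P=\langle s\rangle$. A finite parabolic subgroup $R\supset P$ has $C_R(s)=P$ only if $R=P$ or $R$ is dihedral with odd label. So $X_\lambda$ is the component of $s$ in the graph $\mathcal D_{\mathrm{odd}}$ of \cite{Boyd}, and $Y_\lambda$ is the free group of \cite{Brink}.

Now let $P$ have type $\mathbf A_1\times\mathbf A_1$, with one colour. The vertices of $X_\lambda$ are commuting pairs of generators. Its edges come from subdiagrams $\mathbf A_1\times\mathbf I_2(m)$ with $m$ odd. Thus the $1$-skeleton of $X_\lambda$ is a component of the graph $\mathcal D_{\bullet\bullet}$ of \cite{Boyd}.
\end{exam}

\begin{exam}
If $W$ is right-angled, every $X_\lambda$ is a point. Take $P=W_T$ and $P'=W_{T'}$, and write $H^*(W_T)=\F_2[x_t:t\in T]$. Then \eqref{eq:B} is the restriction of $z\prod_{t\in T}x_t$ if $T\subset T'$, and is zero otherwise. We recover the face ring of \cite{DJ}.
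\end{exam}

\begin{exam}\label{ex:hidden}
Let $S=\{s,u,t_1,t_2\}$, with $m(s,t_i)=m(t_i,u)=3$, $m(s,u)=2$ and $m(t_1,t_2)=\infty$. Then $W=W_1*_PW_2$, where $W_i=\langle s,t_i,u\rangle\cong S_4$ and $P=\langle s,u\rangle$.

The complex $\Sigma^P$ is a line. The group $N_W(P)/P$ is infinite dihedral, and both of its generating reflections exchange $s$ and $u$. For $\mu=(P,1)$, the complex $X_\mu$ is therefore a circle with one edge for each $W_i$, and
\[
H^*(P\times Y_\mu)=\F_2[x,y,\varepsilon]/(\varepsilon^2).
\]

Let $b$ be the unique non-zero class in $H^1(W)$. Let $c=g_\lambda(1,1)\in H^3(W)$, for $\lambda=(W_1,\{\pm1\})$. The class $c$ restricts to the non-zero Euler class on $W_1$, and to zero on $W_2$. By Theorem \ref{thm:lannes}, $bc$ vanishes on both $W_i$, since $c$ vanishes on $P$ and $b$ vanishes on the normal four-group of $S_4$.

On $P\times Y_\mu$, formula \eqref{eq:B} for $c$ has one term. It comes from a point of the circle, and gives $xy\varepsilon$. So $bc$ restricts to $(x+y)xy\varepsilon\neq0$.

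Now consider the ring $\bigoplus_i\lim^i_T H^*(W_T)$, where $T$ runs over the spherical subsets. In this example it is the associated graded ring of the Mayer--Vietoris filtration of $H^*(W)$, and the leading terms of $b$ and $c$ have product zero in it. The other lifts of the leading term of $c$ are the classes $c+\delta z$ with $z\in H^2(P)$. On $P\times Y_\mu$ these restrict to $(xy+z+\bar z)\varepsilon$, where the bar exchanges $x$ and $y$. This is never zero, so no lift is killed by $b$.

The annihilator of $b$ in degree three is thus strictly smaller in $H^*(W)$ than in the associated graded ring. The two graded rings are not isomorphic.
\end{exam}

\begin{thebibliography}{CLM76}

\bibitem[Aki16]{Akita} T.~Akita, \emph{A vanishing theorem for the $p$-local homology of Coxeter groups}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem[Boy20]{Boyd} R.~Boyd, \emph{The low-dimensional homology of finite-rank Coxeter groups}, Algebr. Geom. Topol. 20 (2020); arXiv:1811.00400.

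\bibitem[Bri96]{Brink} B.~Brink, \emph{On centralizers of reflections in Coxeter groups}, Bull. London Math. Soc. 28 (1996).

\bibitem[BH99]{BH} B.~Brink and R.~B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999).

\bibitem[Bro82]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CLM76]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Dav08]{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[DJ91]{DJ} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991).

\bibitem[DS00]{DCS} C.~De Concini and M.~Salvetti, \emph{Cohomology of Coxeter groups and Artin groups}, Math. Res. Lett. 7 (2000).

\bibitem[Deo82]{Deodhar} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).

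\bibitem[Duf83]{Duflot} J.~Duflot, \emph{Smooth toral actions}, Topology 22 (1983).

\bibitem[GSS12]{GSS} C.~Giusti, P.~Salvatore and D.~Sinha, \emph{The mod-2 cohomology rings of symmetric groups}, J. Topol. 5 (2012).

\bibitem[Gue17]{Guerra} L.~Guerra, \emph{The mod 2 cohomology of the infinite families of Coxeter groups of type B and D as almost Hopf rings}, arXiv:1711.04639.

\bibitem[HLS95]{HLS} H.-W. Henn, J.~Lannes and L.~Schwartz, \emph{Localizations of unstable $A$-modules and equivariant mod $p$ cohomology}, Math. Ann. 301 (1995).

\bibitem[How88]{Howlett} R.~B. Howlett, \emph{On the Schur multipliers of Coxeter groups}, J. London Math. Soc. 38 (1988).

\bibitem[Lan25]{Lannes} J.~Lannes, \emph{Sur l'application de Quillen pour la cohomologie modulo 2 de certains groupes finis}, arXiv:2501.03953.

\bibitem[Lea97]{Leary} I.~J. Leary, \emph{On the integral cohomology of wreath products}, J. Algebra 198 (1997); arXiv:0711.5017.

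\bibitem[Nak61]{Nakaoka} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. 73 (1961).

\bibitem[Qui71a]{Quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971).

\bibitem[Qui71b]{QuillenCob} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971).

\bibitem[Rus84]{Rusin} D.~J. Rusin, \emph{The cohomology of the groups generated by reflections}, PhD thesis, University of Chicago, 1984.

\bibitem[Ser22]{Serre} J.-P. Serre, \emph{Groupes de Coxeter finis: centralisateurs d'involutions}, arXiv:2203.09979.

\bibitem[Spr74]{Springer} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[Ste68]{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

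\end{document}
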